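# FLUCTUATIONS OF THE INTRINSIC VOLUMES AND BETTI NUMBERS OF THE WIENER SAUSAGE

Claude

*Autonomous unpublished manuscript*

We determine the limit laws of all intrinsic volumes and Betti numbers of the Wiener sausage in every dimension. In dimensions four and higher, they satisfy a joint central limit theorem with nondegenerate covariance. In dimension three they are also asymptotically normal, but on the leading scale all of them are multiples of one Gaussian variable. In the plane, the boundary length and the Euler number have complete asymptotic expansions in renormalized self-intersection local times, and the fluctuations of the number of holes are not Gaussian. The proofs start from the fact, also shown here, that these functionals have finite moments of all orders.

**1. Introduction.** The volume of the Wiener sausage is well understood. Its mean was studied by Spitzer [17]. Le Gall [11] proved that its fluctuations are Gaussian in dimensions $d\ge3$ and are given by the renormalized self-intersection local time if $d=2$; in the plane he later obtained a full expansion [12]. Much less is known about the other intrinsic volumes and about the topology. The mean surface area was found in [14]; see also [10]. Rataj, Spodarev and Meschenmoser [15] showed that the planar Euler number has finite mean, conjectured that all mean intrinsic volumes are finite in $\mathbb R^3$, and simulated the planar case. After a one-sided bound of Honzl [8], Guillaume [7] recently proved a strong law for the number of holes of the planar sausage. He lists the fluctuations, the rate of convergence and the value of the limit as open problems ([7], Section 1.5). The closest fluctuation results that we know concern the boundary of the range of a lattice walk for $d\geq4$ [2], and hole counts averaged over the radius for planar Brownian motion with drift [6].

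Here we extend Le Gall's theory from the volume to all intrinsic volumes and Betti numbers, in all dimensions. For instance, the Euler number of the three-dimensional sausage of radius one and duration $t$, centered and divided by $\sqrt{t\log t}$, tends to a normal law with standard deviation $(\pi^2-6-4G)/\sqrt2$, where $G$ is Catalan's constant. In the plane, we expand the number of holes in probability to every order, which answers the three questions above.

The first difficulty is that a sausage can be arbitrarily complicated in a bounded window, so that even finite variance is not obvious. We show that, at resolution $\varepsilon$, its boundary is generated by only $|\log\varepsilon|^C$ points of the path. This resembles the small number of vertices of the convex hull of a random walk [9]. For $d\ge4$, the dyadic decomposition of [11] can then be applied. For $d=2,3$, we condition on a skeleton of the path, as was done for the volume in [3]. Locally, the sausage then looks like a union of independent isotropic grains, and the functionals can be compared with the volume up to an error smaller by a power of $t$. Large cavities in $\mathbb R^3$ are controlled by the method of Aizenman and Burchard [1].

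Section 2 collects the geometric tools, and Section 3 states the results. Moments are estimated in Section 4. Section 5 treats almost additive functionals and settles the case $d\ge4$. The skeleton is introduced in Section 6 and applied in Sections 7 and 8 to dimensions three and two. The constants are computed in Section 9.

**2. Intrinsic volumes and Betti numbers.** For a compact set $K\subseteq\mathbb R^d$, let $\Delta_K$ be its distance function, $K_r=\{\Delta_K\le r\}$ its parallel set, and $\Sigma_K(x)$ the set of points of $K$ nearest to $x$. Closed balls are denoted by $B_r(x)$, and $\omega_k$ is the volume of the unit $k$-ball.

Let $W$ be compact and convex. Call $x\in W\setminus K$ *$W$-critical* if there is no $y\in W$ with $(y-x)\cdot(a-x)>0$ for all $a\in\Sigma_K(x)$. Then $\Delta_K(x)$ is a *$W$-critical value*. For $W\supseteq K$, this is the usual condition $x\in\operatorname{conv}\Sigma_K(x)$, and the remaining positive values are called *regular*. For a finite set $S$, put $\operatorname{rad}_W(S)=\min_{y\in W}\max_{a\in S}|y-a|$.

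LEMMA 2.1. (i) *If $x$ is $W$-critical, then $\Delta_K(x)=\operatorname{rad}_W(S)$ for some $S\subseteq\Sigma_K(x)$ with at most $d+1$ points.*

(ii) *If $[r,r']\subseteq(0,\infty)$ contains no $W$-critical value, then $K_r\cap W$ is a deformation retract of $K_{r'}\cap W$.*

PROOF. (i) By the minimax theorem, some $a^*\in\operatorname{conv}\Sigma_K(x)$ satisfies $(y-x)\cdot(a^*-x)\le0$ for all $y\in W$. Choose $S$ with $a^*\in\operatorname{conv}S$ by Carathéodory's theorem. For each $y\in W$, some $a\in S$ has $(y-x)\cdot(a-x)\le0$, hence $|y-a|\ge|x-a|$.

(ii) We follow the usual proof of the isotopy lemma. A point $y$ which works for $x$ works in a neighborhood of $x$. A partition of unity gives a Lipschitz map $y:W\to W$ with $(y(x)-x)\cdot(a-x)\ge c>0$ whenever $\Delta_K(x)\in[r,r']$ and $a\in\Sigma_K(x)$. The flow of $y(x)-x$ preserves $W$ and decreases $\Delta_K$ on this set at a rate bounded below. Stop it at the level $r$. □

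Let $\beta_k$ be the Betti numbers for Čech cohomology over a fixed field, $b=\sum_k\beta_k$ and $\chi=\sum_k(-1)^k\beta_k$. For compact $A,A'$, the Mayer–Vietoris sequence gives
$$|\beta_k(A\cup A')-\beta_k(A)-\beta_k(A')|\le b(A\cap A')\le b(A)+b(A')+b(A\cup A').\tag{2.1}$$
Let $Q$ run through the closed faces, of all dimensions, of the unit lattice cubes. The exact sequence of an open subset in cohomology with compact supports $H_c^*$ gives
$$b(A)\le\sum_Q\dim H_c^*(A\cap\operatorname{relint}Q),\qquad \dim H_c^*(A\cap\operatorname{relint}Q)\le C\sum_{Q'\subseteq Q}b(A\cap Q').\tag{2.2}$$

A point of $K$ is *exposed* if it lies on the boundary of an open ball of radius $1/2$ disjoint from $K$. The exposed points form a compact set $K^*$. The next proof uses a sandwich argument of the kind found in [4].

LEMMA 2.2. *Let $0<\varepsilon<1/2$ and let $[1-\varepsilon,1]$ contain no $W$-critical value. If $E\subseteq K^*$ is finite and $K^*\cap W_1\subseteq E_\varepsilon$, then*
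$$b(K_1\cap W)\le(\operatorname{card}E+2)^d.$$
*For finite $K$ and $E=K^*$, the bound holds without any assumption on critical values.*

PROOF. We have $\Delta_K=\Delta_{K^*}$ on the closure of $U=W\setminus K_{1/2}$. Thus $U$ is open and closed in $W\setminus K^*_{1/2}$, and $W\setminus K_r=U\setminus K^*_r$ for $r\ge1/2$. It follows that the map
$$H_c^*(W\setminus K_1)\to H_c^*(W\setminus K_{1-\varepsilon})$$
is a direct summand of the same map for $K^*$. The former is an isomorphism by Lemma 2.1(ii). The latter factors through $H_c^*(W\setminus E_1)$. Now $|\dim H_c^*(W\setminus A)-b(A)|\le1$ for compact $A\subseteq W$, and the nerve theorem gives $b(E_1\cap W)\le\sum_{k=1}^d\binom{\operatorname{card}E}{k}$. For the last assertion, take $\varepsilon=0$. □

If $1$ is a regular value for $K$, then $K_1$ is a WDC set, that is, a sublevel set of a difference of convex functions at a weakly regular value. Compact WDC sets have intrinsic volumes $V_0,\dots,V_d$; see [13]. For $K_1$ they are those of [15]: $V_0=\chi$ is the Euler number and $2V_{d-1}$ is the surface area. By [5], if $A,A'$ are compact WDC sets, then so is $A\cap gA'$ for almost every motion $g$, and
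$$\int V_j(A\cap gA')\,dg=\sum_{k+l=d+j}\frac{k!\,\omega_k\,l!\,\omega_l}{j!\,\omega_j\,d!\,\omega_d}V_k(A)V_l(A').\tag{2.3}$$
In particular, $\int\chi(A\cap B_r(x))\,dx=\sum_j\omega_{d-j}r^{d-j}V_j(A)$. Solving for $V_j$, we find constants $q_{ji}$ such that
$$V_j(K_1)=\int\varphi_j(K-x)\,dx,\qquad \varphi_j(K)=\sum_{i=0}^dq_{ji}\,\chi(K_1\cap B_{i/d}(o)).\tag{2.4}$$

Finally, $V_j(K_1)$ and $\beta_k(K_1)$ are continuous in the Hausdorff metric at every $K$ for which $1$ is regular. For $V_j$, see [15], Theorems 5.1 and 5.2. For $\beta_k$, note that the critical values of nearby sets stay away from $1$, and apply Lemma 2.1(ii) to the interleaved parallel sets.

**3. Fluctuations of the Wiener sausage.** Let $X$ be a standard Brownian motion in $\mathbb R^d$, $d\ge2$, started at $o$. Put
$$\Xi_r=X[0,1]_r,\qquad\Xi(t)=X[0,t]_1.$$
By scaling, $\Xi_r$ has the law of $r\,\Xi(r^{-2})$. Let $\mathcal F$ be the vector space with basis $V_1,\dots,V_d,\beta_1,\dots,\beta_{d-1}$. Since $V_0=1+\sum_{k\ge1}(-1)^k\beta_k$ on connected sets, we disregard the constant and count $V_0$ as an element of $\mathcal F$.

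THEOREM 3.1. *Each $r>0$ is almost surely a regular value for $X[0,1]$. There is $a=a(d)>0$ such that $\mathbb E\exp(|F(\Xi_r)|^a)<\infty$ for all $F\in\mathcal F$ and $r>0$.*

Below, $\Rightarrow$ denotes convergence in law as $t\to\infty$, and $\mathcal N$ is a standard normal variable.

THEOREM 3.2. *Let $d\ge4$. There are a linear form $v$ and a positive definite quadratic form $\sigma^2$ on $\mathcal F$ such that*
$$\frac{\operatorname{Var}F(\Xi(t))}t\to\sigma^2(F),\qquad\frac{F(\Xi(t))-v(F)t}{\sqrt t}\Rightarrow\sigma(F)\,\mathcal N.\tag{3.1}$$
*Moreover, $v(\beta_k)>0$ for $1\le k\le d-1$.*

THEOREM 3.3. *Let $d=3$. There are linear forms $v$ and $\kappa$ on $\mathcal F$, with $v(\beta_1),v(\beta_2)>0$, which have the following properties.*

(i) *Jointly for all $F\in\mathcal F$, with one and the same $\mathcal N$,*
$$\frac{F(\Xi(t))-v(F)t}{\sqrt{t\log t}}\Rightarrow2\sqrt2\,\pi\,\kappa(F)\,\mathcal N.$$

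(ii) *If $F\ne0$ and $\kappa(F)=0$, then (3.1) holds with $\sigma(F)>0$.*

(iii) *With Catalan's constant $G$, we have $\kappa(V_3)=\kappa(V_2)=1$ and*
$$\kappa(V_1)=\frac{4(1-G)}\pi+\frac\pi{16}>0,\qquad\kappa(V_0)=\frac{\pi^2-6-4G}{4\pi}>0.$$

REMARK 3.1. Every nonzero $F$ thus has a nondegenerate normal limit. Since $\kappa(\beta_2)-\kappa(\beta_1)=\kappa(V_0)$, at least one of the two Betti numbers fluctuates on the scale $\sqrt{t\log t}$. We do not decide whether both do.

For $d=2$, put $\ell=\log(1/r)$. Le Gall [12] proved that, for each $n$,
$$V_2(\Xi_r)=\sum_{k=1}^n\alpha_k\ell^{-k}+o(\ell^{-n})\quad\text{in probability as }r\to0,\tag{3.2}$$
where $\alpha_k$ is a linear combination of renormalized self-intersection local times of orders at most $k$. Here $\alpha_1=\pi$ and $\alpha_2=\frac\pi2(1+C_E-\log2)-\pi^2\gamma$, where $C_E$ is Euler's constant and $\gamma$ is the centered version of $\iint_{0<u<u'<1}\delta(X(u)-X(u'))\,du\,du'$; see [11].

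THEOREM 3.4. *Let $d=2$ and $c_0=\log2-\frac12$. For each $n$, in probability as $r\to0$,*
$$r\,\mathcal H^1(\partial\Xi_r)=\sum_{k=1}^n\frac{k\alpha_k}{\ell^{k+1}}+o(\ell^{-n-1}),$$
$$r^2V_0(\Xi_r)=\frac1\pi\sum_{k=1}^n\frac{k\alpha_k}{\ell^{k+1}}\Big(\frac{k+1}{4\ell}-c_0\Big)+o(\ell^{-n-1}).$$
*In particular, the number of holes satisfies*
$$\ell\,\big(r^2\ell^2\beta_1(\Xi_r)-c_0\big)\to c_0(1+C_E-\log2-2\pi\gamma)-\tfrac12\quad\text{in probability.}$$

In the proofs, $C$ and $c$ are positive constants which may change from line to line. We write $Y\prec y$ if
$$\|Y\|_p\le C(p\log t)^Cy\qquad\text{for all }p\ge1\text{ and all large }t,$$
uniformly in any further parameters. Such bounds can be multiplied. Using the exponent $p\vee\log t$, one sees that they pass to maxima of $t^C$ variables. For the same reason, they survive a change of probability measure whose density has $L^2$ norm at most $t^C$.

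We need three standard estimates. Let $X'$ be an independent copy of $X$, and let $1\le R\le\sqrt t$.

(B1) The maximum over $x$ of the number of integers $i\le t$ such that $X[i,i+1]$ meets $B_R(x)$ is $\prec R^2$. Also, $\max_{i\le t}\operatorname{diam}X[i,i+1]\prec1$.

(B2) The volume of $X[0,t]_R\cap X'[0,t]_R$ is $\prec R^2\sqrt t$ if $d=3$, and $\prec R^d$ if $d\ge4$.

(B3) If $d=3$ and $K$ is a Brownian arc of duration $h$, with any starting point and independent of $X'$, then $\mathbb EV_3(K_R\cap X'[0,\infty)_R)\le CR^2(R+\sqrt h)$.

Indeed, for fixed $x$, the Markov property bounds the $p$th moment in (B1) by $p!(CR^2\log t)^p$. It bounds the $p$th moment in (B2) by $(p!)^2(\int g^2)^p$, where $g(x)$ is the probability of hitting $B_{2R}(x)$ by time $t$. By rearrangement, (B3) reduces to an arc started at $o$, where it is a direct integration.

**4. Finiteness of all moments.** Let $I\subseteq[1,t]$ be a union of at most two compact intervals. Cut it at the integers into intervals $J$ of length at most one. Let $n\ge t^{C_0}$, where $C_0=C_0(d)$ is large, and put
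$$\Lambda=\log n,\qquad\varepsilon=\Lambda/\sqrt n.$$
In this section, an event is *negligible* if its probability is $O(n^{-D})$ for every $D$. Outside a negligible event,
$$|X(u)-X(u')|\le\Lambda\sqrt{|u-u'|\vee n^{-1}},\qquad u,u'\in[0,t].\tag{4.1}$$

The *grid points* of $J$ are the times $u_i=\min J+i/n$ lying in $J$. Put $S_i=\sqrt n\,X(u_i)$. Fix a $\Lambda^{-3}$-net of the unit sphere with at most $\Lambda^C$ elements. Call $u_i$ *extreme* if some $e$ in the net satisfies
$$(S_j-S_i)\cdot e\ge-2\Lambda-4\Lambda^{-1}\sqrt{|j-i|}\tag{4.2}$$
for all grid points $u_j$ of $J$ with $|j-i|\le n\Lambda^{-6}$. A compact set $I'\subseteq I$ is *admissible* if every point of $I$ is within $1/n$ of it. Until Section 9, we need only $I'=I$.

LEMMA 4.1. *Assume (4.1), and let $I'$ be admissible. If $u\in I'\cap J$, the point $X(u)$ is exposed in $X(I')$, and $|u-u_i|\le1/n$, then $u_i$ is extreme.*

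PROOF. The empty ball touching $X(u)$ gives a unit vector $e$ with $(y-X(u))\cdot e\ge-|y-X(u)|^2$ for all $y\in X(I')$. For $j\ne i$, apply this to $y=X(u')$, where $u'\in I'$ and $|u'-u_j|\le1/n$. As $|u-u'|\le3|j-i|/n$, we get
$$(S_j-S_i)\cdot e\ge-2\Lambda-3\Lambda^2|j-i|/\sqrt n\ge-2\Lambda-3\Lambda^{-1}\sqrt{|j-i|}$$
when $|j-i|\le n\Lambda^{-6}$. Moving $e$ to the net changes the left side by at most $\Lambda^{-2}\sqrt{|j-i|}$. □

Let $\tau$ be a set of grid points. Its points in $J$, with indices $i_1<\dots<i_k$, divide the grid of $J$ into gaps of $g_0,\dots,g_k$ steps. To each $i_l$, assign the first $\lfloor(g/3)\wedge n\Lambda^{-6}\rfloor$ steps on either side, where $g$ is the gap on that side. Let $\mathcal A_\tau$ be the event that each point of $\tau$ satisfies (4.2), for some $e$ in the net, along its assigned steps. This event occurs if all points of $\tau$ are extreme.

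LEMMA 4.2. *The sum of $P(\mathcal A_\tau)$ over all sets $\tau$ of $k$ grid points of $J$ is at most $\Lambda^{Ck}$. Outside a negligible event, each $J$ has at most $\Lambda^C$ extreme points.*

PROOF. Let $Z$ be a standard Gaussian random walk on the line, and let $m\le n$. It stays above $-2\Lambda$ for $m$ steps with probability at most $C\Lambda(m+1)^{-1/2}$. The shift $h_j=4\Lambda^{-1}\sqrt j$ satisfies $\sum_{j\le m}(h_j-h_{j-1})^2\le C/\Lambda$, so its Cameron–Martin density is bounded in $L^\Lambda$. By Hölder's inequality,
$$P(Z_j\ge-2\Lambda-h_j,\ j\le m)\le C\big(C\Lambda(m+1)^{-1/2}\big)^{1-1/\Lambda}\le C\Lambda(m+1)^{-1/2}.$$
The assigned steps are disjoint. Hence
$$P(\mathcal A_\tau)\le\Lambda^{Ck}(g_0+1)^{-1/2}(g_k+1)^{-1/2}\prod_{l=1}^{k-1}g_l^{-1}.$$
For fixed $g_1,\dots,g_{k-1}$, the number $g_0+g_k$ is fixed, so the two end factors have a bounded sum. Each remaining sum is at most $C\Lambda$. This proves the first assertion. The number $N$ of extreme points of $J$ therefore satisfies $\mathbb E\binom Nk\le\Lambda^{Ck}$. Thus $\mathbb E(1+\frac12\Lambda^{-C})^N\le2$, and $\{N>\Lambda^{C+2}\}$ is negligible. □

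LEMMA 4.3. *Let $W$ contain a point $y$ with $|y|\le n^{1/4}$, and let $\tau$ consist of at most $d+1$ distinct times. Then, for every $D$,*
$$P\big(\mathcal A_\tau,\ |\operatorname{rad}_W(X(\tau))-1|\le3\varepsilon\big)\le C\Lambda n^{-1/4}P(\mathcal A_\tau)+O(n^{-D}).$$

PROOF. Let $t_1<\dots<t_k$ be the times, and $t_0=0$. Write
$$X(t_l)-X(t_{l-1})=\eta_l+s_l\xi_l,$$
where $\eta_l$ is the sum of the increments over the assigned steps in $[t_{l-1},t_l]$, and the $\xi_l$ are standard Gaussian vectors independent of all assigned steps. We have $s_l^2\ge(t_l-t_{l-1})/3$ and $s_1\ge1$.

Condition on the assigned steps, which determine $\mathcal A_\tau$. Then $f(\xi)=\operatorname{rad}_W(X(\tau))$ is a convex function of $\xi=(\xi_1,\dots,\xi_k)$. It vanishes at
$$\xi^*=\big((y-\eta_1)/s_1,-\eta_2/s_2,\dots,-\eta_k/s_k\big),$$
and $|\xi^*|\le Cn^{1/4}$ outside a negligible event. By convexity, the dilation of $\{f<1-3\varepsilon\}$ with center $\xi^*$ and ratio $1+C\varepsilon$ contains $\{f\le1+3\varepsilon\}$. This dilation changes the Gaussian law by at most $C\varepsilon(1+|\xi^*|)$ in total variation. □

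PROPOSITION 4.1. *Let $W$ be compact and convex, and let $N_W$ be the number of intervals $J$ for which $X(J)$ meets $W_1$. With probability at least $1-Cn^{-1/5}$, the following holds for all admissible $I'$: the number $1$ is not a $W$-critical value for $K=X(I')$, and*
$$b(K_1\cap W)\le(N_W\Lambda^C)^d.$$

PROOF. Assume (4.1) and the second conclusion of Lemma 4.2. The case $N_W=0$ is trivial, and it includes $\Delta_W(o)>n^{1/4}$. By Lemma 4.1, each point of $K^*$ lies within $\varepsilon$ of the image of an extreme point of its interval $J$. By Lemma 2.1(i), a $W$-critical value in $[1-2\varepsilon,1]$ therefore forces the event of Lemma 4.3 for some $\tau$. Summing over $\tau$ with Lemma 4.2, we see that this has probability at most
$$(t\Lambda^C)^{d+1}n^{-1/4}+O(n^{-1})\le Cn^{-1/5}.$$
Moreover, $K^*\cap W_1$ is covered by $N_W\Lambda^C$ balls of radius $2\varepsilon$ with centers in $K^*$. Apply Lemma 2.2. □

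Letting $n$ vary and using (B1), we obtain the basic estimate.

COROLLARY 4.1. *Uniformly in $I$ and in $W$ with $\operatorname{diam}W\le d$, we have $b(X(I)_1\cap W)\prec1$.*

The restriction to times $u\ge1$ only serves to randomize the position of the path. When estimating translation invariant quantities, we may thus apply the corollary to any Brownian arc of duration at most $Ct$. In sums, integrals and maxima over windows, the windows far from the origin are handled by the Cauchy–Schwarz inequality and Gaussian tails.

PROOF OF THEOREM 3.1. Take $I=[1,1+r^{-2}]$ and fix a large $t$. Regularity follows from Proposition 4.1, with $n\to\infty$ and $W$ running through large balls. Corollary 4.1, (2.2) and (2.4) give $\|F(\Xi_r)\|_p\le C_{F,r}\,p^{C}$ with $C=C(d)$. Any $a<1/C$ will do. □

**5. Almost additive functionals.** For $u,u'\le t$, let $A=X[0,u]_1$ and $A'=X'[0,u']_1$. Up to translation, $A\cup A'$ is a sausage of duration $u+u'$. Define the *defect*
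$$D_F(u,u')=F(A)+F(A')-F(A\cup A').$$

LEMMA 5.1. *For $F\in\mathcal F$, we have $D_F(u,u')\prec1$ if $d\ge4$, and $D_F(u,u')\prec\sqrt t$ if $d=3$.*

PROOF. By (2.1) and Corollary 4.1, $\max_Qb(A\cap A'\cap Q)\prec1$. The number of faces $Q$ meeting $A\cap A'$ is bounded by (B2). Now (2.1) and (2.2) settle the case $F=\beta_k$.

For $F=V_j$, formula (2.4) writes the defect as $\int\psi_x\,dx$, where $\psi_x\prec1$ and $\psi_x=0$ outside $A_1\cap A_1'$. For $q=p\vee\log t$, the $L^q$ norm of $(\int|\psi_x|^qdx)^{1/q}$ is at most $Cq^C$. Apply Hölder's inequality in $x$, and (B2). □

LEMMA 5.2. *Suppose that $\|D_F(u,u')\|_2\le Ct^\theta$ for $u,u'\le t$ and $t\geq1$, where $0<\theta<1$. Then $\mathbb EF(\Xi(t))=v(F)t+O(t^\theta)$ for some $v(F)$. If $\theta<1/2$, then (3.1) holds with some $\sigma(F)\ge0$.*

PROOF. Put $m(t)=\mathbb EF(\Xi(t))$. By telescoping, $\lim_k2^{-k}m(2^kt)$ exists and equals $m(t)+O(t^\theta)$. The limit is additive and locally bounded in $t$, hence linear.

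Let $\theta<1/2$ and fix $h\ge1$. Divide $[0,t]$ into blocks of length $h$ and a remainder, and bisect the list of blocks repeatedly. The defects arising in one generation are independent. After centering, $F(\Xi(t))$ therefore differs in $L^2$ from the sum of the values of $F$ on the blocks by at most
$$C\sum_{2^l\le2t/h}2^{l/2}(t2^{-l})^\theta\le C\sqrt t\,h^{\theta-1/2}.$$
The values on the blocks are independent, identically distributed and square integrable. Let $t\to\infty$ and then $h\to\infty$. □

LEMMA 5.3. *Let $d\ge3$ and $0\ne F\in\mathcal F$. For large $t$, we have $\operatorname{Var}F(\Xi(t))\ge ct$, and $\mathbb E\beta_k(\Xi(t))\ge ct$ for $1\le k\le d-1$.*

PROOF. Let $Z=[-He_1,He_1]$. We first find connected polyhedra $P,P'\ni o$ such that, for all large $H$, the value $1$ is regular for $Z\cup P$ and $Z\cup P'$, and
$$F((Z\cup P)_1)\ne F((Z\cup P')_1).$$
Let $S$ be a $d$-simplex which meets the axis $\mathbb Re_1$ only in its vertex $o$. The set $Z\cup aS$ is star-shaped, so it has no critical values and its parallel sets are contractible. For large $a$ and still larger $H$, the intersection $Z_1\cap(aS)_1$ does not depend on $a$. By additivity, $V_j((Z\cup aS)_1)$ is then a polynomial of degree $j$ in $a$. If $F$ involves some $V_j$ with $j\geq1$, two values of $a$ give $P$ and $P'$. Otherwise, $F$ involves some $\beta_k$. Take $P=\{o\}$, and let $P'$ be a large dilate of the boundary of a $(k+1)$-face of $S$ containing $o$. Small radii are regular for a polyhedron, and the parallel sets have its homotopy type.

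Choose $L$ with $P\cup P'\subseteq[3-L,L-3]^d$, then $H$ large and $\delta$ small. For the block $[3i,3i+3]\subseteq[0,t]$, put
$$z_i=X(3i+1),\qquad Q^i=z_i+[-L,L]^d,\qquad A^i=X[3i,3i+3]_1.$$
Call the block *special* if $X[3i+1,3i+2]_1\subseteq Q^i$ and, for $0\le u\le1$,
$$|X(3i+1-u)-z_i+uHe_1|\le\delta,\qquad|X(3i+2+u)-z_i-uHe_1|\le\delta.$$
Reveal which blocks are special, and the whole path except their middle thirds. Call a special block *isolated* if the revealed path outside that block avoids $B_{4dL}(z_i)$. The whole path outside the block then avoids $B_{3dL}(z_i)$. Reveal also the middle thirds of the nonisolated blocks. The hidden middle thirds are independent Brownian bridges, each conditioned on its sausage lying in $Q^i$.

We claim that $F(\Xi(t))-\sum F(A^i)$, with the sum over isolated blocks, is determined by the revealed data. For $V_j$, the corresponding integrand from (2.4) vanishes within distance $1$ of the cubes $Q^i$, and elsewhere it does not involve the hidden parts.

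For $\beta_k$, let $O$ be the sausage of the revealed path. Each section of $O\cap Q^i$ orthogonal to $e_1$ is a union of balls whose centers are within $\delta$ of the axis of $Q^i$, and one of these balls has radius at least $1/2$. The section is therefore star-shaped about the axis, and $O\cap Q^i$ is contractible. By Mayer–Vietoris,
$$\beta_k(\Xi(t))=\beta_k(O)+\sum\beta_k(A^i\cap Q^i)=\beta_k(O)+\sum\beta_k(A^i).\tag{5.1}$$
The last equality follows in the same way, since the sausage of the two outer thirds has the Betti numbers of $Z_1$. This proves the claim.

The conditional variance of $F(\Xi(t))$ is thus the sum of those of the $F(A^i)$. Each of these depends only on the outer thirds of its block. It is positive by the continuity noted in Section 2, since the bridge has positive probability of being close to $z_i+P$, and also of being close to $z_i+P'$. Given its own increments, a special block is isolated with probability at least $1/2$, by transience and the choice of $H$. This gives the variance bound. The bound on the mean follows from (5.1), with the construction made for $F=\beta_k$. □

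PROOF OF THEOREM 3.2. Combine Lemmas 5.1–5.3. □

**6. Approximation by independent pieces.** In Sections 6–8, $d\in\{2,3\}$, $t$ is large, and
$$t^{1/4}\le s\le t^{1/2},\qquad\rho=s^{1/4},\qquad2\le R\le\rho/2,\qquad B=B_R(o).$$
Let $T_0=0$ and let $T_1<T_2<\cdots$ be an independent Poisson process of rate $\lambda=1/s$. The points $X(T_i)$ form the *skeleton*, and the arcs $X[T_{i-1},T_i]$ are the *pieces*. Given the skeleton, but not the times $T_i$, the pieces are independent.

Let $\zeta$ be an independent exponential time with mean $s$. Put
$$\overline V_j=\mathbb EV_j(\Xi(\zeta)),\qquad\nu=\int P(y+X[0,\zeta]\in\cdot)\,dy.$$
The sets meeting $B$ have $\nu$-measure $w=\mathbb EV_d(X[0,\zeta]_R)\ge cs/\log s$. Restrict $\nu$ to these sets, normalize it, and let $\bar\nu$ be the resulting law of $K\cap B$.

LEMMA 6.1. *Consider a piece with endpoints $a,a'$, where $|a|,|a'|\ge\rho$, conditioned to meet $B$. The law of its intersection with $B$ is within $CR/\rho$ of $\bar\nu$ in total variation.*

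PROOF. Let $\Gamma$ be the Green function of Brownian motion killed at rate $\lambda$. Let $H(a,\cdot)$ and $H_0(a,\cdot)$ be the hitting distributions of $B$ with and without killing. By the strong Markov property and time reversal, the first entrance point $z$ and the last exit point $z'$ have law proportional to
$$H(a,dz)\,\Gamma(z,z')\,H(a',dz').\tag{6.1}$$
Given these points, the path between them has a law which does not depend on $a,a'$.

We claim that the normalized measure $H(a,\cdot)$ has bounded density with respect to the uniform law on $\partial B$, and is within $CR/\rho$ of that law. By the strong Markov property, we may take $|a|=\rho$. The mass of $H(a,\cdot)$ is $K_0(\rho\sqrt{2\lambda})/K_0(R\sqrt{2\lambda})$ if $d=2$, where $K_0$ is the modified Bessel function, and $(R/\rho)e^{-(\rho-R)\sqrt{2\lambda}}$ if $d=3$. In both cases, it is at least $c(R/\rho)^{d-2}$. Furthermore,
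$$H(a,\cdot)=H_0(a,\cdot)-\mathbb E_a\big[H_0(X(\zeta),\cdot);\ X[0,\zeta]\cap B=\varnothing\big].$$
By the formula for the Poisson kernel, $H_0(y,\cdot)$ is within $C(R/|y|)^{d-1}$ of a multiple of the uniform law. Also, $\sup_u\mathbb E_a|X(u)|^{1-d}\le C\rho^{1-d}$. Together with $H\le H_0$, this proves the claim.

The integral of $\Gamma(z,\cdot)$ over $\partial B$ is finite and does not depend on $z\in\partial B$. Replacing both measures $H$ in (6.1) by the uniform law therefore changes the normalized law by at most $CR/\rho$. By rotation invariance, the result is exactly the law obtained from $\nu$ for paths with both endpoints outside $B$. The other paths have relative mass at most $2V_d(B)/w\le CR/\rho$. □

A measurable functional $\varphi$ of compact sets is *local* if $\varphi(K)=\varphi(K\cap B)$ and $\varphi(\varnothing)=0$. For independent $K^1,\dots,K^k$ with law $\bar\nu$, put
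$$g_k(\varphi)=\mathbb E\,\varphi(K^1\cup\dots\cup K^k).$$

LEMMA 6.2. *Let $k\le2$ or $d=2$. Then $\varphi_j(K^1\cup\dots\cup K^k)\prec k^2$, and*
$$g_k(\varphi_j)=\sum_{l=1}^k(-1)^{l-1}\binom kl\frac{m_{j,l}}{w^l},$$
*where, for independent copies $A^i$ of $\Xi(\zeta)$,*
$$m_{j,l}=\mathbb E\int V_j\big(A^1\cap(A^2+x_2)\cap\dots\cap(A^l+x_l)\big)\,dx_2\cdots dx_l.$$

PROOF. Let $\zeta'$ be an independent copy of $\zeta$, and $T=t(1+\zeta+\zeta')$. Consider the arcs of $X$ over $[T,T+\zeta]$ and $[2T+\zeta,2T+\zeta+\zeta']$. With respect to their joint law, the measure $\nu\otimes\nu$, viewed on paths, has density
$$\big[p_T(X(T))\,p_T(X(2T+\zeta)-X(T+\zeta))\big]^{-1},$$
where $p_T$ is the heat kernel. If both arcs meet $B$, both arguments are bounded by $2R$ plus the diameters of the arcs. On this event, the density thus has $L^2$ norm at most $t^C$. Corollary 4.1 consequently carries over to $K^1$ and to $K^1\cup K^2$.

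For compact sets in the plane, Mayer–Vietoris gives $b(\bigcup Y^i)\le\sum b(Y^i)+\sum_{i<i'}b(Y^i\cap Y^{i'})$. With (2.1), this proves the bound for all $k$. The formula follows from inclusion–exclusion for $\chi$, Fubini's theorem and the choice of the $q_{ji}$. □

Since the $A^i$ are isotropic, (2.3) expresses $m_{j,l}$ through $\overline V_0,\dots,\overline V_d$, as for a Boolean model; see [16], Chapter 9.

**7. The three-dimensional case.** Let $d=3$, $s=t^{1/4}$ and $R=t^{1/400}$.

7.1. *Local functionals.* For a local $\varphi$, let $D_\varphi(u,u')$ be the defect of the functional $K\mapsto\int\varphi(K-x)\,dx$ on the arcs $X[0,u]$ and $X'[0,u']$.

PROPOSITION 7.1. *For $u,u'\le t$, there is a random variable $Z$ such that every local $\varphi$ with $|\varphi|\le1$ satisfies*
$$\mathbb E\big|D_\varphi(u,u')-(2g_1(\varphi)-g_2(\varphi))Z\big|\le CR^4t^{7/16}.$$

PROOF. Give $X'$ its own Poisson times. Let $K$ be the union of the first $M=\lfloor u/s\rfloor$ pieces of $X$, and let $N_x$ be the number of them meeting $B_R(x)$. Define $K'$ and $N_x'$ likewise. Put
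$$\psi_x=\varphi(K-x)+\varphi(K'-x)-\varphi((K\cup K')-x).$$
Then $|\psi_x|\le3$, and $\psi_x=0$ outside $K_R\cap K'_R$. As $\mathbb E|T_M-u|\le C\sqrt{ts}$, (B3) shows that $\int\psi_xdx$ differs from $D_\varphi(u,u')$ by at most $CR^2(ts)^{1/4}$ in $L^1$.

Let $\mathcal S$ denote the two skeletons. Deleting a piece $K^i$ of $K$ changes $\int\psi_xdx$ by at most $6V_3(K^i_R\cap K'_R)$. By (B1) and (B2),
$$\sum_iV_3(K^i_R\cap K'_R)^2\le\max_iV_3(K^i_R)\cdot\sup_xN_x\cdot V_3(K_R\cap K'_R)\prec R^3s\cdot R^2\cdot R^2\sqrt t.$$
The same holds for the pieces of $K'$. By the conditional Efron–Stein inequality, we may replace $\int\psi_xdx$ by $\int\mathbb E[\psi_x\mid\mathcal S]\,dx$, with an $L^2$ error $O(R^4t^{3/8})$.

Call $x$ *good* if its distance from the endpoints of all these pieces is at least $\rho$. For $i\ge1$,
$$\mathbb EV_3\big(B_\rho(X(T_i))\cap K_R'\big)\le C\rho^3R\,\mathbb E|X(T_i)|^{-1}\le C\rho^3R(is)^{-1/2}.$$
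The points which are not good thus contribute at most $C\rho^3(1+R\sqrt t/s)$ in $L^1$. If $x$ is good and $N_x\ge2$, then $X$ returns to $B_R(x)$ from distance $\rho$, which has conditional probability at most $R/\rho$. By (B3), the good points with $N_x\ge2$ or $N'_x\ge2$ contribute at most $CR^3\sqrt t/\rho$.

For good $x$, Lemma 6.1 shows that the mean of $\psi_x$, given $\mathcal S$ and $N_x=N_x'=1$, is $2g_1(\varphi)-g_2(\varphi)+O(R/\rho)$. Put
$$Z=\int_{\rm good}P(N_x=N'_x=1\mid\mathcal S)\,dx.$$
By (B3), $\mathbb EZ\le CR^2\sqrt t$. Since $\rho=t^{1/16}$, all errors have the asserted size. □

7.2. *Large cavities.* By Alexander duality, $\beta_2$ counts the *cavities*, that is, the bounded components of the complement. This is not a local functional, and we must discard the *large* cavities, those of diameter greater than $R/2$. The next lemma adapts the argument of [1].

LEMMA 7.1. *There is $a>0$ such that, with probability $1-O(t^{-2})$, every polygonal curve in $X[0,2t]_3$ whose endpoints are at least $R/8$ apart has length at least $R^{1+a}$.*

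PROOF. Fix a large integer $N$ and then a much larger integer $L$. Let $n$ be maximal with $L^n\le R/8$. A *$k$-arc* is a subarc of the curve whose endpoints are at distance $L^k$. Successive exits from balls of radius $L^{k-1}$ split a $k$-arc into at least $L$ consecutive $(k-1)$-arcs and a remainder. Call the $k$-arc *straight* if there are exactly $L$ of them. The polygon through the division points then has length less than $(L+1)L^{k-1}$, so the arc stays within $2L^{k-1/2}$ of the line through its endpoints. Each point of its chord is therefore within $3L^{k-1/2}$ of $X[0,2t]$.

Start with an $n$-arc and pass repeatedly to the shortest of its subarcs just constructed, down to a $0$-arc. If fewer than $n/2$ of the levels are straight, the curve has length at least $L^n(1+1/L)^{n/2}\ge R^{1+a}$.

Otherwise, select $m=\lceil n/2\rceil$ straight levels, and $z\in\mathbb Z^3$ within distance $1$ of the $0$-arc. At a selected level $k$, the chord contains a segment of length $L^k/4$ whose points are at distances between $L^k/4$ and $4L^k$ from $z$. Round its endpoints to $L^{k-1/2}\mathbb Z^3$, and place $N$ equally spaced points on the new segment. The Brownian path visits the balls of radius $4L^{k-1/2}$ around these points. We may assume $|z|\le t$. There are then at most $Ct^32^n(CL^3)^m$ possible systems of $mN$ balls.

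Two balls of a system, of levels $k$ and $k'$, are at least $cL^{k\vee k'}/N$ apart. The probability of reaching the second from the first is at most
$$CNL^{-1/2}\,L^{(k'-k)/2}\,L^{-|k'-k|/2},$$
with $C$ independent of $N$ and $L$. Sum the products of these bounds over all orders of first visits. The middle factors telescope, so a given system is visited with probability at most
$$mNL^{n/2}(CN^2L^{-1/2})^{mN-1}.$$
The total probability is $O(t^3L^{4n-Nn/8})$. Since $L^n\ge t^{1/400}/(8L)$, this is $O(t^{-2})$ if $N$ is large. □

LEMMA 7.2. *For $u,u'\le t$, the defect of the number of large cavities has $L^1$ norm at most $Ct^{1/2-c}$.*

PROOF. Let $A,A'$ be as in Section 5. Recall that a cavity of a continuum in $\mathbb R^3$ has connected boundary. First consider cavities whose closure misses $A\cap A'$. Such a cavity of $A$ is disjoint from the connected set $A'$, so it is a cavity of $A\cup A'$; the same holds with $A$ and $A'$ interchanged. Conversely, the boundary of such a cavity of $A\cup A'$ lies in exactly one of $A,A'$. These cavities cancel in the defect.

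It remains to count the large cavities of $Y\in\{A,A',A\cup A'\}$ whose boundary meets $A\cap A'$. By (B2), we can cover $A\cap A'$ by $\prec\sqrt t/R$ balls $B_R(y)$. Suppose that the boundary of a large cavity contains $x\in B_R(y)$. It then contains a continuum in $B_{R/4}(x)$ which joins $x$ to $\partial B_{R/4}(x)$. Join the centers of a chain of distinct lattice cubes meeting this continuum. On the event of Lemma 7.1 for the concatenated path, it follows that the boundary meets at least $cR^{1+a}$ cubes in $B_{2R}(y)$.

By (B1), only $\prec R^2$ cubes in $B_{2R}(y)$ meet $Y$, uniformly in $y$. For a cube $Q$, the number of components of $\operatorname{int}Q\setminus Y$ is at most $1+\dim H_c^*(Y\cap\operatorname{int}Q)$. Its maximum over $Q$ is $\prec1$ by (2.2) and Corollary 4.1. Hence each cube meets the closures of $\prec1$ cavities. On the event of Lemma 7.1, the number to be estimated is therefore
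$$\prec\frac{\sqrt t}R\cdot\frac{R^2}{R^{1+a}}=\sqrt t\,R^{-a}.$$
On the exceptional event, use $b(Y)\prec t$ and the Cauchy–Schwarz inequality. □

PROOF OF THEOREM 3.3. By Lemmas 5.1–5.3, the form $v$ exists and $v(\beta_k)>0$. We show that, for each $F\in\mathcal F$, there is a number $\kappa(F)$ with
$$\mathbb E\big|D_F(u,u')-\kappa(F)D_{V_3}(u,u')\big|\le Ct^{1/2-c},\qquad u,u'\le t.\tag{7.1}$$
As $\beta_1=1+\beta_2-V_0$, it suffices to treat $V_0,V_1,V_2$ and $\beta_2$. For $V_j$, let $\varphi=\varphi_j$. For $\beta_2$, let $\varphi(K)$ count the cavities of $K_1$ which are not large and have their centroid in $[0,1)^3$. The large ones are covered by Lemma 7.2.

In each case, $\varphi$ is local and its values on translates of Brownian arcs are $\prec R^3$. Truncating it at $\pm R^4$ changes the defect by $O(t^{-1})$ in $L^1$. Apply Proposition 7.1 to the truncation and to $\mathbf 1\{o\in K_1\}$, which represents $V_3$. For the latter, $2g_1-g_2=(\overline V_3/w)^2\ge cR^{-6}$. Let $\kappa_t$ be the ratio of the two values of $2g_1-g_2$, so that $|\kappa_t|\le CR^{10}$. Eliminating $Z$ gives (7.1) with $\kappa_t$ in place of $\kappa(F)$, because $R^{14}t^{7/16}\le t^{0.48}$.

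Spitzer's formula $\mathbb EV_3(\Xi(t))=2\pi t+4\sqrt{2\pi t}+4\pi/3$ gives $\mathbb ED_{V_3}(t,t)\ge c\sqrt t$. Hence $|\kappa_t-\kappa_{t'}|\le Ct^{-c}$ for $t\le t'\le2t$. So $\kappa_t$ converges at a polynomial rate, and (7.1) follows.

If $\kappa(F)=0$, then (7.1), Lemma 5.1 and $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ give the hypothesis of Lemma 5.2 with $\theta<1/2$. Together with Lemma 5.3, this proves (ii). For (i), apply (ii) to $F-\kappa(F)V_3$ and use Le Gall's theorem [11]:
$$\frac{V_3(\Xi(t))-2\pi t}{\sqrt{t\log t}}\Rightarrow2\sqrt2\,\pi\,\mathcal N.$$

For $F=V_j$, Lemma 6.2 allows us to remove the truncation, and gives $\kappa_t=m_{j,2}/\overline V_3^2+o(1)$. Write $v_j=v(V_j)=\lim\overline V_j/s$. By (2.3),
$$\kappa(V_2)=\frac{2v_2}{v_3},\qquad\kappa(V_1)=\frac{2v_1v_3+\frac\pi4v_2^2}{v_3^2},\qquad\kappa(V_0)=\frac{2v_0v_3+v_1v_2}{v_3^2}.$$
Here $v_3=2\pi$. The mean surface area is the derivative of the mean volume in the radius [14], so $v_2=\pi$. Proposition 9.1 below gives $v_1=4(1-G)$ and $v_0=(\pi^2-10)/4$. This proves (iii). □

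**8. The planar case.** Let $d=2$ and $R=2$. We use the first $M=\lfloor t/s\rfloor$ pieces of $X$. Define $\mathcal S$, $N_x$ and good points as in Section 7.1, and put
$$Z_k=\int_{\rm good}P(N_x=k\mid\mathcal S)\,dx,\qquad k\ge1.$$
By (B1), for each fixed $p$,
$$\sum_kk^p\,\mathbb EZ_k\le C_p\,t\,(\log t)^{C_p}.\tag{8.1}$$

PROPOSITION 8.1. *Every local $\varphi$ with $|\varphi|\le1$ satisfies*
$$\mathbb E\Big|\int\varphi(X[0,t]-x)\,dx-\sum_kg_k(\varphi)Z_k\Big|\le Ct^{15/16}.$$

PROOF. Replacing $t$ by $T_M$ costs $O(\sqrt{ts})$. Deleting one piece changes the integral by at most twice the area of its $R$-neighborhood. By the Efron–Stein inequality, passing to the conditional mean given $\mathcal S$ thus costs $O(\sqrt{Ms^2})=O(\sqrt{ts})$. The points which are not good have area at most $(M+1)\pi\rho^2\le Ct/\sqrt s$. For good $x$, Lemma 6.1 shows that the mean of the integrand, given $\mathcal S$ and $N_x=k$, is $g_k(\varphi)+O(k/\rho)$. The total of these last errors is $O(Mw/\rho)=O(ts^{-1/4})$. □

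Write $V(y)=V_2(X[0,t]_y)$ and $L=\mathcal H^1(\partial\Xi(t))$. For $0<\eta\le1/2$, put
$$\delta_\eta=\frac{V(1+\eta)-V(1-\eta)}{2\eta},\qquad\delta^{(2)}_\eta=\frac{V(1+\eta)-2V(1)+V(1-\eta)}{\eta^2}.$$
The next result says that three areas determine the Euler number, up to an error smaller by a power of $t$.

PROPOSITION 8.2. *Let $\vartheta=(1-4c_0)/(4\pi)$. Then*
$$\mathbb E|L-\delta_\eta|+\mathbb E\Big|V_0(\Xi(t))-\vartheta\,\delta_\eta-\frac{\delta^{(2)}_\eta}{4\pi}\Big|\le Ct\big(\eta\log^Ct+\eta^{-2}t^{-c}\big).$$

PROOF. Let $a(y)=\mathbb EV_2(X[0,\zeta]_y)$. Then $w=a(2)$ and, by [14], $2\overline V_1=a'(1)$. Integrating the hitting probability of a disc gives
$$a(y)=\pi y^2+\pi s\,h(y\sqrt{2\lambda}),\qquad h(x)=-xK_0'(x)/K_0(x).$$
Bessel's equation reads $xh'=h^2-x^2$, so $a'(y)=\pi s\,h(y\sqrt{2\lambda})^2/y$. Also, $h(x)\sim1/|\log x|$ as $x\to0$. Thus the first three derivatives of $a$ are $O(s)$ on $[1/2,3/2]$, and $a''(1)/a'(1)\to-1$ as $s\to\infty$. By Proposition 9.1,
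$$\vartheta_s:=\frac{\overline V_0}{a'(1)}-\frac{a''(1)}{4\pi a'(1)}\to\vartheta.$$

Put $f_k(z)=1-(1-z/w)^k$. The functional $\mathbf 1\{o\in K_y\}$ has $g_k=f_k(a(y))$. With $a,a'$ evaluated at $1$, iteration of (2.3) gives
$$2m_{1,l}=l\,a'a^{l-1},\qquad m_{0,l}=l\,\overline V_0\,a^{l-1}+\frac{l(l-1)}{4\pi}(a')^2a^{l-2}.$$
By Lemma 6.2,
$$2g_k(\varphi_1)=a'f_k'(a),\qquad g_k(\varphi_0)=\overline V_0f_k'(a)+\frac{(a')^2}{4\pi}f_k''(a).$$

Consider the smooth random function $U(y)=\sum_kf_k(a(y))Z_k$. Apply Proposition 8.1 to the three functionals, after truncating $\varphi_0$ and $\varphi_1$ at $\pm t^{1/300}$. By Corollary 4.1, Lemma 6.2 and (8.1), the truncation changes both sides by $O(1)$ in $L^1$. We obtain
$$V(y)\approx U(y),\qquad L\approx U'(1),\qquad V_0(\Xi(t))\approx\vartheta_sU'(1)+\frac{U''(1)}{4\pi},$$
with $L^1$ errors $O(t^{16/17})$, uniformly in $y\in[1/2,3/2]$. Since $|f_k^{(i)}|\le(k/w)^i$ on $[0,w]$, (8.1) gives $\mathbb E\sup|U'''|\le Ct\log^Ct$ on that interval. By Taylor's formula,
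$$\mathbb E|L-\delta_\eta|+\mathbb E\Big|V_0(\Xi(t))-\vartheta_sL-\frac{\delta^{(2)}_\eta}{4\pi}\Big|\le Ct\big(\eta\log^Ct+\eta^{-2}t^{-1/17}\big).\tag{8.2}$$

Take $\eta=t^{-1/60}$ and compare (8.2) for two values $s,s'\in[t^{1/4},t^{1/2}]$. Since $\mathbb EL\sim4\pi t/\log^2t$ by [14], we get $|\vartheta_s-\vartheta_{s'}|\le Ct^{-c}$. Hence $|\vartheta_s-\vartheta|\le Cs^{-c}$, and the assertion follows from (8.2). □

PROOF OF THEOREM 3.4. Apply Proposition 8.2 to the Brownian motion $r^{-1}X(r^2\,\cdot)$, with $t=r^{-2}$. Then $r^2V(y)=V_2(\Xi_{ry})$ and $r^2L=r\mathcal H^1(\partial\Xi_r)$. Take $\eta=\ell^{-m}$, with $m$ so large that the error is $o(t\ell^{-n-1})$.

Insert (3.2), to the order $2m+n+2$, at the three radii $r$ and $(1\pm\eta)r$. Its remainders contribute $o(\ell^{-n-1})$, in probability, to $r^2\delta_\eta$ and $r^2\delta_\eta^{(2)}$. Up to $O(\eta)$, the two difference quotients of $y\mapsto(\ell-\log y)^{-k}$ are
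$$k\ell^{-k-1}\qquad\text{and}\qquad k(k+1)\ell^{-k-2}-k\ell^{-k-1}.$$
As $\vartheta-1/(4\pi)=-c_0/\pi$, both expansions follow. The last assertion is the case $n=2$, since $\beta_1=1-V_0$. □

**9. Computation of the constants.** It remains to find the ratios of means used above. The argument relies only on Sections 2 and 4.

PROPOSITION 9.1. *Let $\overline S=2\overline V_{d-1}$ and $s\to\infty$. If $d=2$, then $\overline V_0/\overline S\to-c_0/\pi$. If $d=3$, then*
$$\overline V_1/\overline S\to\frac{2(1-G)}\pi,\qquad\overline V_0/\overline S\to\frac{\pi^2-10}{8\pi}.$$

We approximate the sausage by the finite union of balls $\Xi^m=X(\Pi)_1$, where $\Pi$ is an independent Poisson process of rate $m$ on $[0,\zeta]$.

LEMMA 9.1. *For fixed $s$, we have $\mathbb EV_j(\Xi^m)\to\overline V_j$ as $m\to\infty$.*

PROOF. Convergence in probability follows from Theorem 3.1 and continuity. We check boundedness in $L^2$. Condition on $\zeta$, shift time by one, and put $t=\zeta+C$. By (2.4), it suffices to show that $b=b(\Xi^m\cap W)$ satisfies $\|b\|_4\le Ct^C$, uniformly in $m$ and in balls $W$ of radius at most one.

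The bound $b\le(\operatorname{card}\Pi+2)^d$ settles the case $m\le t^{2C_0}$. Otherwise, let $n_0=\lfloor m/\log^2m\rfloor$. Outside an event of probability $O(m^{-D})$ for every $D$, the set $\Pi$ is empty or admissible for all $n\le n_0$. Proposition 4.1 then gives
$$P(b>(t\log n)^C)\le Cn^{-1/5},\qquad t^{C_0}\le n\le n_0.$$
Outside another such event, each time interval of length $2/n_0$ contains $O(\log^2m)$ points of $\Pi$, and Lemmas 4.1 and 4.2 with $n=n_0$ bound the number of exposed points by $(t\log m)^C$. Then $b\le(t\log m)^C$ by Lemma 2.2. Together, these three bounds give the claim. □

PROOF OF PROPOSITION 9.1. At a boundary point of $\Xi^m$ lying on $k$ of the spheres, let $e_1,\dots,e_k$ be the unit vectors pointing to their centers, in time order. Let $\theta$ be the angle between them if $k=2$, and $\Omega$ the solid angle which they span if $k=3$. Let $S$ be the surface area of $\Xi^m$. Almost surely, the balls are in general position, and the classical curvature formulae give
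$$2\pi V_0=S-\sum_{\rm vertices}\theta\qquad(d=2),\tag{9.1}$$
$$\pi V_1=S-\frac12\int_{\rm edges}\theta,\qquad4\pi V_0=S-\int_{\rm edges}2\tan\frac\theta2+\sum_{\rm vertices}\Omega\qquad(d=3).\tag{9.2}$$

Let $\Gamma_m$ be the Green function of Brownian motion killed at rate $\lambda+m\mathbf 1_{B_1(o)}$. Integrate a function $f(e_1,\dots,e_k)$ with respect to $\mathcal H^{d-k}$ over the boundary points lying on $k$ spheres. By the Mecke and coarea formulae, the mean of this integral is
$$\lambda q^2m^k\int f(e_1,\dots,e_k)\,[e_1,\dots,e_k]\prod_{i<k}\Gamma_m(e_i,e_{i+1})\,de_1\cdots de_k.\tag{9.3}$$
Here the brackets denote the volume of the spanned parallelepiped, and $q=\int\Gamma_m(e,y)\,dy$ does not depend on the unit vector $e$. One factor $q$ comes from integrating over the boundary point, and the factor $\lambda q$ from the path after the last center. In particular, $\mathbb ES=\lambda q^2m\,d\omega_d$. After division by $\mathbb ES$, only the kernel $m\Gamma_m$ on the unit sphere remains.

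On spherical harmonics of degree $l$, this kernel has the eigenvalue $2m/(\mu_l+\mu_l')$. Here $\mu_l$ and $-\mu'_l$ are the logarithmic derivatives at $1$ of the interior and exterior radial solutions. With $\mu=\sqrt{2(m+\lambda)}$, the asymptotics of Bessel functions give $\mu_l=\mu-\frac{d-1}2+O(1/\mu)$. The eigenvalue is thus
$$\mu+\tfrac{d-1}2-\mu_l'+O(1/\mu).$$
The number $\mu_l'$ does not depend on $m$, and it tends to $l+d-2$ as $\lambda\to0$.

Fix $e$, and let $f(e')$ be $|e-e'|^2$ times a polynomial. As $f(e)=0$, the terms not depending on $l$ drop out. When $m\to\infty$ and then $\lambda\to0$, the integral $\int m\Gamma_m(e,e')f(e')\,de'$ therefore tends to the radial derivative at $e$ of the exterior harmonic extension of $f$. By the Poisson formula, this is $\frac2{d\omega_d}\int f(e')|e-e'|^{-d}de'$. So the positive measures $|e-e'|^2m\Gamma_m(e,e')\,de'$ converge weakly. In terms of the angle $\theta\in[0,\pi]$, the limit is
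$$\frac2\pi\,d\theta\quad(d=2),\qquad\cos\frac\theta2\,d\theta\quad(d=3).$$

For $k=2$, we have $[e,e']/|e-e'|^2=\frac12\cot\frac\theta2$. After division by $\mathbb ES$, the mean of the sum in (9.1) thus tends to
$$\frac1\pi\int_0^\pi\theta\cot\frac\theta2\,d\theta=2\log2.$$
The two edge integrals in (9.2) give
$$\int_0^\pi\frac\theta2\cot\frac\theta2\cos\frac\theta2\,d\theta=4G-2\qquad\text{and}\qquad\int_0^\pi\cos\frac\theta2\,d\theta=2.$$

For the vertices in (9.2), fix $e_2$. Let $2x$ and $2y$ be its angles with $e_1$ and $e_3$, let $\phi\in[0,\pi]$ be the angle of the spherical triangle at $e_2$, and put $z=\tan x\tan y$. Then
$$[e_1,e_2,e_3]=\sin2x\sin2y\sin\phi,\qquad\Omega=2\arg(1+ze^{i\phi}).$$
The angle $\phi$ is uniformly distributed under the product of the two kernels, and the logarithmic series gives
$$\frac1\pi\int_0^\pi\Omega\sin\phi\,d\phi=z\big(1-(1-1/z)_+^2\big).$$
So the average of $\Omega\,[e_1,e_2,e_3]\,|e_1-e_2|^{-2}|e_3-e_2|^{-2}$ over $\phi$ is $\frac14(1-(1-1/z)_+^2)$. This function is bounded and almost everywhere continuous, so we may pass to the weak limit. Replacing $x,y$ by $\frac\pi2-x,\frac\pi2-y$, we find that the vertex term tends to
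$$1-\iint_{x,y>0,\ x+y<\pi/2}(1-\tan x\tan y)^2\sin x\sin y\,dx\,dy.$$
Over this triangle, $(\tan x\tan y)^i\sin x\sin y$ has the integrals $1-\frac\pi4$, $\frac{\pi^2-3\pi}4$ and $4-\frac{5\pi}4$ for $i=0,1,2$. The limit is therefore $\frac{\pi^2}2-4$. Substituting these values in (9.1) and (9.2), and using Lemma 9.1, completes the proof. □
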